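# Supersymmetric Lifshitz-like Janus Solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct supersymmetric Lifshitz-like Janus solutions with $z=2$ in type IIB and eleven-dimensional supergravity. In an Einstein-scalar theory with any target space and potential, every regular family of Janus solutions gives an exact solution with Lifshitz scaling when its parameters depend on a null coordinate. The null circle becomes spacelike, and BPS families keep a Killing spinor. In type IIB this yields an elementary solution with four supercharges and two arbitrary coupling profiles, as well as supersymmetric solutions on every Sasaki-Einstein five-manifold. We also embed three-dimensional Lifshitz-like Janus geometries supersymmetrically into M-theory, using the moduli of del Pezzo surfaces.

## 1 Introduction

Holographic models of quantum critical points require backgrounds with the anisotropic scaling $t\to\Lambda^z t$, $\vec x\to\Lambda\vec x$ [1]. For $z=2$ they arise in string theory as null deformations of AdS space [2–4]:
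$$
ds^2=\ell^2\Big(\rho^2(-2dx^+dx^-+d\vec x^{\,2})+\frac{d\rho^2}{\rho^2}\Big)+h\,(dx^+)^2 . \tag{1.1}
$$
If $h>0$, the direction $x^+$ can be compactified on a spacelike circle. The reduced metric is then of Lifshitz type, with time $x^-$.

Interfaces in conformal field theories are described by Janus solutions [5]. Supersymmetric examples are known in type IIB supergravity [6–9] and in M-theory [10].

Nishioka and Tanaka [11] combined the two deformations. They added a function of $x^+$ to the dilaton of the non-supersymmetric Janus solution, and studied the resulting equation for $h$ by a series expansion and numerically. Their solutions break all supersymmetry, and the jump of the dilaton cannot depend on $x^+$. They asked for supersymmetric solutions in string or M-theory. They also asked for an embedding of the three-dimensional geometry into M-theory, where they showed that the most direct ansatz fails.

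In this paper we answer both questions. We first show that every regular family of Janus solutions of an Einstein-scalar theory in $D+1\ge4$ dimensions, parametrized by $x^+$, gives a solution
$$
ds^2=dr^2+f\Big(\frac{dz^2}{z^2}+z^2(-2dx^+dx^-+dx_i^2)\Big)+2g\,dr\,dx^++h\,(dx^+)^2 , \tag{1.2}
$$
where $f,g,h$ all depend on $(r,x^+)$. The function $H=h-g^2$ obeys a linear equation whose source is a sum of squares. It follows that the circle is spacelike and that there are no closed causal curves. For a BPS family, the value of $g$ required by the Einstein equation is also the value required by the Killing spinor equation.

For the half-BPS Janus solution of type IIB everything can be integrated:
$$
\begin{aligned}
f&=\frac12\Big(1+\frac{\cosh 2r}{\cosh\delta}\Big),\qquad g=\frac{\tanh\delta}{4f}\big(\dot\lambda-\dot\delta\,\partial_rf\big),\\
h&=\frac14\Big[\dot\lambda^2+\frac{\partial_rf}{f}\,\dot\lambda\dot\delta+\Big(1+\frac{f-1}{f}\tanh^2\delta\Big)\dot\delta^2\Big].
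\end{aligned} \tag{1.3}
$$
Here $\lambda(x^+)$ and $\delta(x^+)$ are arbitrary, and the dilaton tends to $\lambda\pm\delta$ on the two sides. This solution preserves four supercharges. For constant $\delta$ and linear $\lambda$, the function $h$ is constant.

Letting parameters depend on a null coordinate is an old idea. It has been used for special holonomy metrics [12], for the Kähler modulus of warped compactifications [13], for flat domain walls [14], and recently for mass deformations of ABJM theory [15]. In field theory, Kim, Koh and Lee [16] remarked that a null-dependent coupling can be combined with a supersymmetric Janus interface. Bottom-up duals of Lifshitz theories with a boundary were studied in [17]. To our knowledge, no supersymmetric Lifshitz-like Janus background has been given before.

Section 2 reviews the Janus solutions we need, and section 3 gives the general construction. Sections 4 and 5 treat type IIB supergravity and M-theory. Section 6 describes the dual field theories, and section 7 discusses what remains open.

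## 2 Review of Janus solutions

### 2.1 Coordinates

Consider the theory
$$
I=\int d^{D+1}x\sqrt{-g}\,\Big(R-\tfrac12G_{ij}(\phi)\,\partial\phi^i\cdot\partial\phi^j-V(\phi)\Big),\qquad D\ge3 . \tag{2.1}
$$
We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the Riemannian metric $G$, and set $n=D-1$. A Janus solution has scalars $\phi(\mu)$ and metric
$$
ds^2=f\,(d\mu^2+ds^2_{AdS_D})=dr^2+f\,ds^2_{AdS_D},\qquad f=e^{2A}=q^{-2}. \tag{2.2}
$$
A prime denotes $\partial_\mu$, so $\partial_r=q\,\partial_\mu$ and $q'=-\partial_rA$. The field equations are
$$
|\phi'|^2=2n\,\frac{q''+q}{q},\qquad V=n\,(qq''-nq^2-Dq'^2),\qquad \nabla_\mu\phi'-n\frac{q'}{q}\phi'=\frac{\operatorname{grad}V}{q^2}. \tag{2.3}
$$
The coordinate $r$ runs over $\mathbb R$. As $r\to\pm\infty$, the scalars approach AdS vacua $\phi_\pm$ of radii $\ell_\pm$, with $\partial_r\phi\to0$ and $\partial_rA\to\pm1/\ell_\pm$.

### 2.2 Supersymmetric Janus solutions

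We use two classes of models. The first is four-dimensional $\mathcal N=1$ supergravity with chiral multiplets. The second is the ten-scalar truncation of five-dimensional $SO(6)$ gauged supergravity [18,19].

Both have complex scalars $t_a$ with a Kähler potential $K$ and a superpotential $W$. The second also has two real scalars $\beta_j$. We write
$$
|d\phi|^2=4K_{a\bar b}\,dt_a\,d\bar t_b+\sum_jc_j\,d\beta_j^2,\qquad \mathcal W=e^{K/2}W,\qquad \mathcal A=-\operatorname{Im}(K_a\,dt_a),
$$
and define $\mathcal W_a,\mathcal W_j$ by $(d-i\mathcal A)\mathcal W=\mathcal W_a\,dt_a+\mathcal W_j\,d\beta_j$.

The supersymmetry parameter $\epsilon$ is a Weyl spinor for $D=3$ and a Dirac spinor for $D=4$. We absorb charge conjugation into the gamma matrices. The $\Gamma_M$ are then *antilinear* maps with $\{\Gamma_M,\Gamma_N\}=2g_{MN}$, and in both cases the Killing spinor equations read
$$
\nabla_M\epsilon+\tfrac i2\mathcal A_M\epsilon-\tfrac12\Gamma_M(\mathcal W\epsilon)=0, \tag{2.4}
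$$
$$
2K_{a\bar b}\,\partial_M\bar t_b\,\Gamma^M\epsilon+n\mathcal W_a\epsilon=0,\qquad c_j\,\partial_M\beta_j\,\Gamma^M\epsilon+2n\mathcal W_j\epsilon=0 . \tag{2.5}
$$
The BPS equations for Janus solutions [10,19] involve a phase $\xi(\mu)$:
$$
q'+iq=-e^{i\xi}\mathcal W,\qquad \xi'+\mathcal A_\mu=1, \tag{2.6}
$$
$$
2qK_{a\bar b}\,\bar t_b'=-ne^{i\xi}\mathcal W_a,\qquad qc_j\beta_j'=-2ne^{i\xi}\mathcal W_j . \tag{2.7}
$$
They imply (2.3).

In the ten-scalar model we write the four disc coordinates of [18,19] as $\pm\tanh(t_a/2)$, with signs $(+,-,-,+)$ and $t_a=\alpha_a+i\theta_a$. We set $\ell=1$ and make a Kähler transformation. Then $(c_1,c_2)=(24,8)$, $K=-\sum_a\log\cos\theta_a$, and
$$
3W=e^{2\beta_1+2\beta_2}\cosh\tfrac{t_1-t_2-t_3+t_4}2+e^{2\beta_1-2\beta_2}\cosh\tfrac{t_1+t_2-t_3-t_4}2+e^{-4\beta_1}\cosh\tfrac{t_1-t_2+t_3-t_4}2 . \tag{2.8}
$$
The symmetry $t_a\to t_a+\lambda/2$ shifts the type IIB dilaton by $\lambda$.

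The half-BPS Janus solution [7,9] lies in the $SO(3)\times SO(3)$-invariant sector. There $\beta_j=0$, $t_1=\alpha_1+i\theta$, and $t_2=t_3=t_4=\alpha_2$. With $f$ as in (1.3) and $C=\tanh\delta$, the solution is
$$
\begin{gathered}
\tan\theta=Cq^3,\qquad e^{2\alpha_2}=e^{\lambda}\,\frac{\cosh(r+\delta/2)}{\cosh(r-\delta/2)},\\
\frac{e^{\pm(\alpha_1-\alpha_2)}}{\cos\theta}=k_\pm\equiv1+\frac{C^2\pm C\,\partial_rf}{2f^2}.
\end{gathered} \tag{2.9}
$$
In the notation of [9], $\alpha_1-\alpha_2=4\alpha$, $\tan\theta=\sinh4\chi$ and $C^2=\mathcal I$. We will need the relations
$$
\begin{gathered}
q'^2=1-q^2+\tfrac14C^2q^4,\qquad \alpha_2'=\tfrac12Cq,\\
\frac{t_1'}{\cos^2\theta}=3Cq\big(q^2-\tfrac12+iqq'\big),\qquad \frac{|t_1'|}{\cos\theta}=\tfrac32|C|q .
\end{gathered} \tag{2.10}
$$

The $\mathcal N=1$ Janus solution [6,8] lies in the $SU(3)$-invariant sector, where $\beta_j=0$ and all $t_a=\alpha+i\theta$. It is determined by
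$$
\tan\theta=Cq^3,\qquad \alpha'=3\sin\theta\cos\theta,\qquad q'^2=(1+C^2q^6)^2-q^2, \tag{2.11}
$$
and has two AdS ends when $C^2<5^5/6^6$.

## 3 Effective theory for Lifshitz-like Janus solutions

We first reduce the field equations to one linear equation. We then solve that equation globally and construct the Killing spinor.

### 3.1 Einstein-scalar theory

Let $q(\mu,x^+)$ and $\phi(\mu,x^+)$ solve (2.3) at each $x^+$. A dot denotes $\partial_+$ at fixed $\mu$. With $s=1/z$ and $w=sq$, we take $ds^2=w^{-2}d\tilde s^2$, where
$$
d\tilde s^2=-2dx^+dx^-+dx_i^2+(ds)^2+s^2d\mu^2+2s^2b\,d\mu\,dx^++s^2p\,(dx^+)^2 . \tag{3.1}
$$
Here $i=1,\dots,D-3$, and $b,p$ are unknown functions of $(\mu,x^+)$.

The metric (3.1) is a pp-wave with one-form $\mathcal B=s^2b\,d\mu$ and profile $\mathcal H=s^2p$. Its transverse space is flat, and $(s,\mu)$ are polar coordinates on a plane in it. The only component of $\mathcal F=d\mathcal B$ is $\mathcal F_{\hat s\hat\mu}=2b$, where hats denote orthonormal directions. With Cartesian transverse indices $l,m$, the standard formulae [20] are
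$$
\begin{gathered}
\tilde R_{+m}=\tfrac12\partial_l\mathcal F_{ml},\qquad \tilde R_{++}=-\tfrac12\partial_m\partial_m\mathcal H+\tfrac14\mathcal F_{lm}\mathcal F_{lm}+\partial_m\dot{\mathcal B}_m,\\
\tilde\nabla_+\tilde\nabla_mw=\partial_m\dot w+\tfrac12\mathcal F_{lm}\partial_lw,\qquad \tilde\nabla_+\tilde\nabla_+w=\ddot w-\big(\dot{\mathcal B}_m-\tfrac12\partial_m\mathcal H\big)\partial_mw .
\end{gathered}
$$
The Ricci tensor of the physical metric is
$$
R_{MN}=\tilde R_{MN}+\frac nw\tilde\nabla_M\tilde\nabla_Nw+\tilde g_{MN}\Big(\frac{\tilde\Box w}{w}-D\frac{(\tilde\nabla w)^2}{w^2}\Big). \tag{3.2}
$$

Nothing depends on $x^-$, and $\tilde g^{++}=\tilde g^{+m}=0$. Hence the scalar equation is the same as for the Janus solution. For the same reason, the last term of (3.2) equals $Vg_{MN}/n$. The Einstein equation becomes
$$
\tilde R_{MN}+\frac nw\tilde\nabla_M\tilde\nabla_Nw=\tfrac12\langle\partial_M\phi,\partial_N\phi\rangle .
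$$
Its $\mu\mu$ component is the first equation of (2.3). The only other non-trivial components are $+\mu$, $+s$ and $++$:
$$
b=\frac{\langle\dot\phi,\phi'\rangle}{2n}-\frac{\dot q'}{q}, \tag{3.3}
$$
$$
qb'+n(\dot q-bq')=0, \tag{3.4}
$$
$$
Lp+4b^2+2\dot b'+2n\,\frac{\ddot q-\dot bq'}{q}=|\dot\phi|^2,\qquad L\equiv-\partial_\mu^2+n\frac{q'}{q}\partial_\mu+2(n-2). \tag{3.5}
$$

We take (3.3) as the definition of $b$ and show that (3.4) follows. Put $m=\langle\dot\phi,\phi'\rangle$. The scalar equation, and then the first two equations of (2.3), give
$$
m'-n\frac{q'}qm=\tfrac12\partial_+|\phi'|^2+\frac{\dot V}{q^2}=2n\Big(\frac{\dot q''}{q}-D\frac{q'\dot q'}{q^2}-n\frac{\dot q}{q}\Big).
$$
The first two terms in the bracket equal $(\partial_\mu-nq'/q)(\dot q'/q)$. Therefore $b'-nq'b/q=-n\dot q/q$, which is (3.4).

It remains to simplify (3.5). The $x^+$ derivative of (3.4) turns it into
$$
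Lp=|\dot\phi|^2-4b^2-2nb\frac{\dot q'}{q}+2b'\frac{\dot q}{q}. \tag{3.6}
$$
For $\dot q=0$ and massless scalars this is the equation of [11]. Its right-hand side has no evident sign, so we subtract $b^2$ from $p$. The $\mu$ derivative of (3.4) gives
$$
b''=(n-1)\frac{q'}{q}b'+b\big(\tfrac12|\phi'|^2-n\big)-n\frac{\dot q'}{q},
$$
and hence
$$
L(b^2)=2\frac{q'}{q}bb'-2b'^2-b^2|\phi'|^2+4(n-1)b^2+2nb\frac{\dot q'}{q}.
$$
For $P=p-b^2$ we find
$$
LP=|\dot\phi|^2+b^2|\phi'|^2-4nb\Big(b+\frac{\dot q'}{q}\Big)+2b'^2+2b'\,\frac{\dot q-bq'}{q}.
$$
By (3.3), the third term is $-2b\langle\dot\phi,\phi'\rangle$. By (3.4), the last term is $-2b'^2/n$. With $\mathcal D=\partial_+-b\,\partial_\mu$, equation (3.4) reads $b'=n\mathcal DA$, and we arrive at
$$
\boxed{\;LP=S\equiv|\mathcal D\phi|^2+2(D-1)(D-2)\,(\mathcal DA)^2\;} \tag{3.7}
$$
Any solution of (3.7) gives an exact solution of (2.1).

### 3.2 Positivity and boundary behavior

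We now pass to the coordinate $r$, and in this subsection $\partial_+$ is taken at fixed $r$. Define $g$ and $H$ by
$$
dr+g\,dx^+=q^{-1}(d\mu+b\,dx^+),\qquad H=fP .
$$
The metric becomes (1.2) with $h=H+g^2$, and $\mathcal D=\partial_+-g\,\partial_r$.

By (2.3), equation (3.3) is equivalent to $\langle\mathcal D\phi,\partial_r\phi\rangle+2n\mathcal D\partial_rA=0$. Equation (3.4) says that the one-form $q^{-n}(d\mu+b\,dx^+)$ is closed. These two statements and (3.7) become
$$
g=f\Big(\partial_+\partial_rA+\frac{\langle\partial_+\phi,\partial_r\phi\rangle}{2n}\Big),\qquad \partial_r\big(e^{(D-2)A}g\big)=\partial_+e^{(D-2)A}, \tag{3.8}
$$
$$
-\partial_r\big(e^{DA}\partial_rP\big)+2(D-3)e^{(D-2)A}P=e^{(D-2)A}S . \tag{3.9}
$$

We call a family of Janus solutions *regular* if two conditions hold. First, the derivatives of $A$ and $\phi$ of each positive order are bounded in $r$, locally uniformly in $x^+$. Second, as $r\to\pm\infty$, $\partial_+A$ converges and $\partial_+\phi\to\dot\phi_\pm$. Both (2.9) and (2.11) give regular families, because near each end $A-|r|$ and $\phi$ are smooth functions of $e^{-|r|}$ and the parameters.

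For a regular family, integrating the second equation of (3.8) shows that $g$ and its derivatives are bounded. L'Hôpital's rule gives $g\,\partial_rA-\partial_+A\to0$. Hence $\mathcal DA\to0$ and $S\to|\dot\phi_\pm|^2$.

**Existence.** The variable $\tau=\int e^{-DA}dr$ ranges over a finite interval $(\tau_-,\tau_+)$. Without its second term, (3.9) is solved by
$$
P_0(r)=\int_{-\infty}^{\infty}\frac{(\tau_<-\tau_-)(\tau_+-\tau_>)}{\tau_+-\tau_-}\,e^{(D-2)A(\tilde r)}S(\tilde r)\,d\tilde r ,
$$
where $\tau_<$ and $\tau_>$ are the smaller and the larger of $\tau(r)$ and $\tau(\tilde r)$. Near the ends $|\tau-\tau_\pm|=O(e^{-DA})$, so the integral converges and $0\le P_0=O(e^{-2A})$.

Since $D\ge3$, the function $P_0$ is a supersolution of (3.9), and $0$ is a subsolution. The Dirichlet solutions on $[-R,R]$ therefore increase with $R$ to a solution with $0\le P\le P_0$. Thus $H$ is bounded. By the maximum principle, this is the only solution with $P\to0$ at both ends.

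The same argument shows that $H\mapsto L(H/f)$ is a bijection from $C_b^2(\mathbb R)$ to $C_b(\mathbb R)$. Its coefficients are bounded and depend smoothly on $x^+$, so $H$ is smooth in $x^+$.

**Positivity.** By the strong maximum principle, $H>0$ for all $r$ unless $S\equiv0$ at that value of $x^+$. The exception occurs only where the family is stationary up to a shift of $r$. Otherwise
$$
g_{++}=H+g^2>0,\qquad g^{--}=-\frac{H}{z^4f^2}<0 . \tag{3.10}
$$
So for a family that is nowhere stationary, the circle is spacelike and $x^-$ is a time function. There are then no closed causal curves, even after $x^+$ is compactified.

**Boundary behavior.** Integrating (3.9) once gives $e^{2A}\partial_rP\to\mp\ell_\pm|\dot\phi_\pm|^2/(D-2)$. A second integration gives
$$
H\to H_\pm=\frac{\ell_\pm^2\,|\dot\phi_\pm|^2}{2(D-2)} . \tag{3.11}
$$
Near either end, shift $\mu$ so that this end lies at $\mu=\pm\pi/2$ for all $x^+$. Then $q\simeq\cos\mu/\ell_\pm$, and $b=qg-\partial_+\mu$ vanishes at the end. Since $b'=n\mathcal DA\to0$, also $b/q\to0$. The cross term therefore disappears in an orthonormal frame. In the coordinates $\rho=z\sec\mu$ and $y=\sin\mu/z$, the metric tends to (1.1) with $h=H_\pm$.

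We conclude that *every regular family gives exactly one solution (1.2) with bounded $H$. If $\dot\phi_\pm\neq0$, it has no closed causal curves and is asymptotically Lifshitz on both sides.* It is invariant under $x^-\to\Lambda^2x^-$, $x_i\to\Lambda x_i$, $z\to z/\Lambda$.

In particular, this proves existence, uniqueness and positivity for the Einstein-scalar solutions of [11]. The jump was forced to be constant there only because $f$ was assumed independent of $x^+$.

### 3.3 Killing spinors

Suppose now that each member of the family satisfies (2.6) and (2.7). For (3.1) we use the frame
$$
e^+=dx^+,\qquad e^-=dx^--\mathcal B-\tfrac12\mathcal H\,dx^+,\qquad e^1+ie^2=d(se^{i\mu}),\qquad dx_i .
$$
Choose a constant spinor with
$$
\Gamma^+\chi_0=0,\qquad \Gamma^{12}\chi_0=i\chi_0,\qquad \Gamma^1\chi_0=\chi_0 .
$$
These conditions are compatible because $\Gamma^1$ is antilinear, and they leave one real parameter. For $D=3$ the chirality of $\epsilon$ determines which of the two null directions is called $x^+$. We claim that
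$$
\epsilon=w^{-1/2}\chi,\qquad \chi=e^{\frac i2(\xi-\mu-\pi/2)}\chi_0 \tag{3.12}
$$
is a Killing spinor.

From $\Gamma^2\chi_0=-i\chi_0$ we get $\Gamma^{\hat\mu}\chi=e^{-i\xi}\chi$ and $\Gamma^{\hat s}\chi=ie^{-i\xi}\chi$. In (2.5), every $x^+$ derivative multiplies $\Gamma^+\epsilon=0$. So (2.5) reduces to (2.7).

After the Weyl rescaling, (2.4) becomes
$$
\tilde\nabla_M\chi+\tfrac i2\mathcal A_M\chi=\frac1{2w}\tilde\Gamma_M\big(\partial_Nw\,\tilde\Gamma^N\chi+\mathcal W\chi\big).
$$
The bracket equals $[(q'+iq)e^{-i\xi}+\mathcal W]\chi$, which vanishes by (2.6). The only part of the spin connection that does not annihilate $\chi$ is $\tilde\omega_{12}=-b\,dx^+$. Hence $\tilde\nabla\chi=d\chi-\frac i2b\,dx^+\chi$, and we are left with
$$
d\xi+\mathcal A=d\mu+b\,dx^+ . \tag{3.13}
$$

The $\mu$ component of (3.13) is the second equation of (2.6). For the $+$ component, differentiate the first equation of (2.6) and use (2.7):
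$$
d(q'+iq)=i(q'+iq)(d\xi+\mathcal A)+\frac q{2n}\Big(4K_{a\bar b}\,\bar t_b'\,dt_a+\sum_jc_j\beta_j'\,d\beta_j\Big). \tag{3.14}
$$
The real part of its $+$ component is
$$
\dot q'=-q\,(\dot\xi+\mathcal A_+)+\frac q{2n}\langle\dot\phi,\phi'\rangle .
$$
Comparison with (3.3) gives $\dot\xi+\mathcal A_+=b$, which proves the claim. Thus *every BPS family gives a supersymmetric solution, with no condition on its dependence on $x^+$.*

## 4 Lifshitz-like Janus solutions in type IIB supergravity

### 4.1 Generalities

Solutions of $SO(6)$ gauged supergravity uplift to type IIB on $S^5$ together with their Killing spinors [21]. When the vector fields vanish, the ten-dimensional metric is a warped product. The signs in (3.10) therefore persist in ten dimensions.

A periodic real function has critical points, and there (3.11) vanishes. To keep the circle spacelike up to the boundary, we borrow the duality twist used for S-folds [22]. We require
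$$
\lambda(x^++2\pi)=\lambda(x^+)+\lambda_0,\qquad 2\cosh(\lambda_0/2)=N\in\{3,4,\dots\}, \tag{4.1}
$$
with all other parameters periodic. The dilaton shift by $\lambda_0$ is conjugate in $SL(2,\mathbb R)$ to $\left(\begin{smallmatrix}N&1\\-1&0\end{smallmatrix}\right)$. After a constant $SL(2,\mathbb R)$ rotation, the monodromy therefore lies in $SL(2,\mathbb Z)$.

Both $K$ and $W$ are invariant under the shift, so $e^{i\xi}$ is periodic. The spinor (3.12) then survives the identification for the appropriate spin structure.

### 4.2 Case 1: four supercharges

Let $\lambda$ and $\delta$ in (2.9) be arbitrary functions of $x^+$. We introduce $Q=1/f$, $\nu=C^2Q/2$ and $\sigma=\partial_r\log f$. They satisfy
$$
\partial_rQ=-\sigma Q,\qquad \partial_r\sigma=2Q(1-\nu),\qquad \sigma^2=4-4Q+2\nu Q . \tag{4.2}
$$
At fixed $r$ we have
$$
\partial_+A=-\tfrac14C(2-Q)\dot\delta,\qquad \partial_+\sigma=-\tfrac12CQ\sigma\dot\delta,\qquad \partial_+\alpha_2=\tfrac12\dot\lambda+\tfrac14\sigma\dot\delta .
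$$

We first find $g$. At $r=0$ we have $\alpha_1=\alpha_2=\lambda/2$ and $\partial_rA=\partial_r\theta=0$. The first equation of (3.8), with (2.10), then gives $fg=C\dot\lambda/4$ at that point. The second equation is $\partial_r(fg)=\partial_+f$, and it integrates to
$$
g=\tfrac14C\,(Q\dot\lambda-\sigma\dot\delta). \tag{4.3}
$$

Next we compute the source. Equations (4.2) and (4.3) give
$$
\mathcal D\alpha_2=\tfrac14(2-\nu Q)\dot\lambda+\tfrac14\sigma(1+\nu)\dot\delta,\qquad \mathcal DA=-\tfrac18CQ\big(\sigma\dot\lambda+2(1-\nu)\dot\delta\big).
$$
For $\mathcal Dt_1$ we contract (3.14) with $\mathcal D$. The first term on the right drops out by (3.13). Using (2.10), we obtain $|\mathcal Dt_1|^2/\cos^2\theta=u_1^2+u_2^2$, where
$$
u_1+iu_2=\frac{4}{CQ}\,\mathcal D(q'+iq)-\mathcal D\alpha_2 .
$$
Since $q'=-\sigma/2$, this gives
$$
u_1=\big(Q-\tfrac12-\tfrac34\nu Q\big)\dot\lambda-\tfrac14\sigma(1-3\nu)\dot\delta,\qquad u_2=\tfrac12q\big(\sigma\dot\lambda+2(1-\nu)\dot\delta\big).
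$$
These expressions extend to $C=0$ by continuity. The source is $S=u_1^2+u_2^2+3(\mathcal D\alpha_2)^2+12(\mathcal DA)^2$. Eliminating $\sigma^2$, we find
$$
S=\dot\lambda^2+\dot\delta^2+(3-5Q+3\nu Q)\big(\tfrac12\nu Q\dot\lambda^2+\nu^2\dot\delta^2\big)+\tfrac12\sigma\big[2+Q(1+4\nu-6\nu^2)\big]\dot\lambda\dot\delta . \tag{4.4}
$$

Because $\partial_r^2f=4f-2$, equation (3.9) takes the constant-coefficient form $(4-\partial_r^2)H=S$. The relations (4.2) imply
$$
\begin{aligned}
(4-\partial_r^2)\,Q^2&=-4Q^2(3-5Q+3\nu Q),\\
(4-\partial_r^2)\,\sigma&=\sigma(4+2Q-4\nu Q),\\
(4-\partial_r^2)(\sigma\nu)&=12\,\sigma\nu Q(1-\nu).
\end{aligned}
$$
Both $\nu Q$ and $\nu^2$ are $r$-independent multiples of $Q^2$. The bounded solution is therefore
$$
H=\tfrac14\Big[\big(1-\tfrac12\nu Q\big)\dot\lambda^2+\sigma(1+\nu)\dot\lambda\dot\delta+(1-\nu^2)\dot\delta^2\Big]. \tag{4.5}
$$
Adding $g^2$ gives the function $h$ in (1.3). At the two ends $\sigma\to\pm2$, so $H\to\frac14(\dot\lambda\pm\dot\delta)^2$, in agreement with (3.11).

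The uplift formulae of [9] for the Einstein-frame metric and the dilaton are algebraic in the scalars. They give
$$
\begin{gathered}
ds^2_{10}=(N_1N_2)^{1/4}\Big(ds_5^2+d\vartheta^2+\frac{\cos^2\vartheta}{N_1}d\Omega_2^2+\frac{\sin^2\vartheta}{N_2}d\tilde\Omega_2^2\Big),\qquad e^{\phi_{10}}=e^{2\alpha_2}\sqrt{\frac{N_1}{N_2}},\\
N_1=\sin^2\vartheta+k_+\cos^2\vartheta,\qquad N_2=k_-\sin^2\vartheta+\cos^2\vartheta ,
\end{gathered} \tag{4.6}
$$
where $ds_5^2$ is (1.2) with (1.3). The fluxes are fixed by the general formulae of [21].

The solution is invariant under $SO(3)\times SO(3)$, so its Killing spinors form a real representation of $SU(2)\times SU(2)$. The supersymmetry parameters of the maximal theory consist of copies of the irreducible four-dimensional representation $(\mathbf2,\mathbf2)$. Section 3.3 provides one Killing spinor, so there are at least four.

The simplest member has constant $\delta$ and $\lambda=\lambda_0x^+/2\pi$. Its five-dimensional metric is independent of $x^+$, and $h=\lambda_0^2/16\pi^2$ everywhere, for any size of the jump.

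### 4.3 Case 2: Sasaki-Einstein manifolds

The $SU(3)$-invariant sector lies in $\mathcal N=2$ supergravity coupled to the universal hypermultiplet. This theory is a supersymmetric consistent truncation of type IIB on every Sasaki-Einstein manifold $Y^5$ [8,23,24].

In (2.11), let $C$ be any periodic function of $x^+$ with $C^2<5^5/6^6$. Let $\lambda=2\alpha|_{r=0}$ obey (4.1). Section 3 then gives a solution with at least one supercharge for every $Y^5$. It is asymptotically Lifshitz whenever the two boundary dilatons have non-zero derivatives, for instance for constant $C$ and $\dot\lambda\neq0$.

## 5 Lifshitz-like Janus solutions in M-theory

The ansatz tried in [11] uses one massless field both to build the interface and to make the circle spacelike. We separate the two roles. The interface will be supported by relevant scalars, while the moduli of the internal space vary along the circle.

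### 5.1 Janus backgrounds

Let $X$ be a del Pezzo surface $dP_k$ with $5\le k\le8$. It has $2k-8$ complex moduli and no holomorphic vector fields. Each complex structure carries a unique Kähler-Einstein metric $g_X$ with $\mathrm{Ric}=8g_X$ [25].

The canonical circle bundle $Y^7$ over $S^2\times X$ is Sasaki-Einstein. Its structure forms obey
$$
d\eta=2(J_1+J_2),\qquad dJ_1=dJ_2=0,\qquad d\Omega=4i\,\eta\wedge\Omega, \tag{5.1}
$$
where $J_1$ and $J_2$ are the Kähler forms of $S^2$ and $X$.

These forms define an $S(U(1)\times U(2))$ structure with constant singlet intrinsic torsion. Such a structure gives a consistent truncation that respects supersymmetry [24]. The four-dimensional theory depends only on the constants in (5.1), so it is the one found for $X=\mathbb{CP}^2$ in [26].

We keep its $\mathcal N=1$ sector, which is invariant under $(\eta,J_a,\Omega)\to(-\eta,-J_a,\bar\Omega)$. The internal three-form potential $C_3$ and the $G_2$ form $\Phi$ are
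$$
C_3+i\Phi=i\big(e^{t_1}\eta\wedge J_1+e^{t_2}\eta\wedge J_2+e^{t_3}\operatorname{Re}\Omega\big). \tag{5.2}
$$
The metric is $e^{2U}ds_4^2+ds^2_\Phi$, with $e^{-2U}$ proportional to the internal volume. The flux $F_4$ is $dC_3$ plus a multiple of $\mathrm{vol}_4$.

For a $G_2$ structure, $K=-3\log\mathrm{Vol}$, and $W$ is a constant plus a multiple of $\int(C_3+i\Phi)\wedge d(C_3+i\Phi)$ [27]. After a Kähler transformation this gives
$$
\begin{gathered}
K=-\log\big(\cos\theta_1\cos^2\theta_2\cos^4\theta_3\big),\\
W=\tfrac14e^{-(t_1+2t_2+4t_3)/2}\big(2e^{t_1+t_2}+e^{2t_2}+4e^{2t_3}-3\big).
\end{gathered} \tag{5.3}
$$
The vacuum $t_a=0$ is $AdS_4\times Y^7$, with $\ell=1$ and $e^{2U}=1/4$.

We now show that this model has BPS Janus solutions. Consider the autonomous flow on the seven-dimensional space of $(t_a,\xi)$,
$$
K_{a\bar b}\,\partial_r\bar t_b=-e^{i\xi}\mathcal W_a,\qquad \partial_r\xi+\mathcal A_r=q\equiv-\operatorname{Im}(e^{i\xi}\mathcal W). \tag{5.4}
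$$
It implies $\partial_rq=-q\operatorname{Re}(e^{i\xi}\mathcal W)$. Thus $q$ keeps its sign, and the orbits with $q>0$ solve (2.6) and (2.7). AdS space is the orbit $t_a=0$, $\partial_r\xi=-\sin\xi$, which joins the fixed points $\xi=-\pi$ and $\xi=0$.

The linearization about this orbit is diagonal along the directions $t\propto(2,-1,0)$, $(4,4,-3)$ and $(1,1,1)$. The complex amplitude $Z$ in each direction obeys
$$
\partial_r\bar Z=-e^{i\xi}(\bar Z+MZ),\qquad M=0,\ 3,\ -4, \tag{5.5}
$$
respectively. At $\xi=0$ the exponents are $-(1\pm M)$, together with $-1$ for $\xi$. At $\xi=-\pi$ all signs are reversed. Both fixed points are therefore hyperbolic. The stable manifold of $\xi=0$ and the unstable manifold of $\xi=-\pi$ each have dimension five.

Their common tangent vectors along the AdS orbit are the linearized solutions that decay at both ends. One of these is the translation of $r$. For $M=0$ there are two more, $\bar Z=\text{const}\times q\,e^{i\xi}$.

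For $M=3$ and $M=-4$ there are none. The real and imaginary parts of $Z$ solve Klein-Gordon equations with $m^2=(1\pm M)(-2\pm M)$, that is, $m^2=4,10$ and $m^2=18,10$. These masses are positive, so a solution decaying at both ends vanishes by the maximum principle.

The common tangent space has dimension $3=5+5-7$, so the two manifolds meet transversally. Their intersection is a two-parameter family of orbits through AdS space. These are exact, smooth BPS Janus solutions, supported by the $M=0$ scalars.

### 5.2 Deformation along the null circle

Fix one of these Janus solutions. Let the complex structure of $X$ traverse a smooth loop, with nowhere vanishing velocity in moduli space, as $x^+$ goes around the circle.

We first choose coordinates on $Y^7$ along the loop. The class of $J_2$ is fixed, so by Moser's argument we can keep $J_2$ and $\eta$ independent of $x^+$. Differentiating $J_a\wedge\Omega=0$ and the normalization of $\Omega$ gives
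$$
\dot\Omega=i\gamma\,\Omega+\Xi,\qquad J_1\wedge\Xi=J_2\wedge\Xi=0,
$$
where $\gamma$ is a real function on $X$ and $\Xi$ has type $(2,1)$.

We are still free to use the $\eta$-preserving flow generated by a Hamiltonian function $\psi$ on $X$. By Cartan's formula and (5.1), it shifts $\gamma$ by $\frac14(\Delta_X+16)\psi$. The kernel of $\Delta_X+16$ consists of potentials of holomorphic vector fields [28], so it is trivial. We can therefore set $\gamma=0$ at every $x^+$. After one period the structure returns to itself up to a diffeomorphism of $Y^7$, which we use to close the circle.

We insert this family into (5.2) and take
$$
\begin{gathered}
ds_{11}^2=e^{2U}\big(dr^2+f\,ds^2_{AdS_3}+H\,(dx^+)^2\big)+ds^2_{\Phi(x^+)},\\
F_4=F^{(0)}+F^{(1)},\qquad F^{(1)}=dx^+\wedge\dot C_3 .
\end{gathered} \tag{5.6}
$$
Here $F^{(0)}$ is the Janus flux at fixed $x^+$, and $\dot C_3=-\operatorname{Im}(e^{t_3})\operatorname{Re}\Xi$. The function $H$ depends on $r$, $x^+$ and the point of $X$. The Bianchi identity holds by construction.

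**Flux equation.** Each term of $F_4$ that contains $dx^-$ also contains $dx^+$, so $*F_4$ does not involve $H$. The equation $d*F_4+\frac12F_4\wedge F_4=0$ acquires three new terms, and each of them vanishes.

The first is $dx^+\wedge\partial_+(*F^{(0)})$. Every term of $*F^{(0)}$ either contains $dx^+$ or is proportional to the internal volume form, which does not depend on $x^+$.

The second is $d*F^{(1)}$. Since $\Xi$ is primitive of type $(2,1)$, the form $*F^{(1)}$ is a function of $r$ times $dx^+\wedge dr\wedge\frac{dz}{z}\wedge\eta\wedge\operatorname{Im}\Xi$. This is closed because $d\Xi=4i\eta\wedge\Xi$ and $J_a\wedge\Xi=0$.

The third is $F^{(1)}\wedge F^{(0)}$. It vanishes because $dx^+\wedge\mathrm{vol}_4=0$ and $\Xi$ wedges to zero with $J_a$, $\Omega$ and $\bar\Omega$.

**Supersymmetry.** Here we use the ordinary eleven-dimensional gamma matrices. The uplift $\varepsilon$ of (3.12) satisfies $\Gamma^+\varepsilon=0$. It is an $SU(3)$ singlet, and its components in a frame adapted to $(\eta,J_a,\Omega)$ do not depend on the moduli.

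Because $\dot J_2=0$ and $\gamma=0$, an adapted frame on $X$ stays adapted under $\dot e^a=\frac12(\dot g_X)^a{}_b\,e^b$. This matrix is symmetric. Hence all new terms in the spin connection, including those from $H$, multiply $\Gamma^{m+}$ and annihilate $\varepsilon$.

Write $F^{(1)}\cdot$ for Clifford multiplication. The new flux enters the Killing spinor equation through $\Gamma_MF^{(1)}\cdot\varepsilon$ and $F^{(1)}\cdot\Gamma_M\varepsilon$. The first vanishes by $\Gamma^+\varepsilon=0$, and the second is proportional to $\delta_M^+\operatorname{Re}\Xi\cdot\varepsilon$. Primitive $(2,1)$-forms make up a six-dimensional irreducible representation of $SU(3)$, which does not occur in the spinor. So this term vanishes too, and $\varepsilon$ is a Killing spinor of (5.6).

**Einstein equation.** A null Killing spinor, together with the Bianchi identity and the flux equation, implies every Einstein equation except the $++$ component in the null frame [29].

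Write (5.6) as $\mathcal N(-2dx^+dx^-+\mathcal H(dx^+)^2)+ds_9^2$, with $\mathcal N=e^{2U}fz^2$ and $\mathcal H=H/(fz^2)$. Both $\mathcal N$ and the volume form of $ds_9^2$ are independent of $x^+$. The remaining equation is therefore
$$
-\tfrac12\mathcal N\,\Box\mathcal H-\tfrac14|\dot g_X|^2=\tfrac1{12}\dot C_{lmp}\dot C^{lmp}.
$$
In terms of $P=H/f$ it reads
$$
LP-\kappa f\,\Delta_XP=S_{11}\equiv\tfrac12|\dot g_X|^2+\tfrac16\dot C_{lmp}\dot C^{lmp}. \tag{5.7}
$$
Here $\kappa(r)>0$ is the ratio of $e^{2U}$ to the coefficient of $g_X$ in $ds^2_\Phi$. It tends to $1/4$ at both ends.

The source is again a bounded sum of squares, so we can argue as in section 3.2 on $\mathbb R\times X$. The decaying solution of $LP=\sup S_{11}$ is a supersolution, and $0$ is a subsolution. This gives a unique solution with bounded $H$. It is strictly positive because $\dot g_X\not\equiv0$. Smoothness in $x^+$ follows as before, now in Hölder spaces.

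Finally we take $r\to\pm\infty$. By elliptic estimates, translates of $H$ subconverge to bounded solutions of
$$
\big(-\partial_r^2\pm\partial_r+2-\tfrac14\Delta_X\big)H=\tfrac12|\dot g_X|^2
$$
on $\mathbb R\times X$. The zeroth-order coefficient is positive, so the bounded solution is unique. Hence at both ends
$$
H\to H_\infty=2\,(8-\Delta_X)^{-1}|\dot g_X|^2>0 . \tag{5.8}
$$
Thus (5.6) is a smooth supersymmetric Janus solution of M-theory which approaches a three-dimensional Lifshitz-like geometry on both sides. Its circle is spacelike everywhere, and no duality twist is needed.

## 6 Dual field theories

The solution of section 4.2 describes $\mathcal N=4$ super Yang-Mills theory with the half-BPS interface. The couplings on the two sides are independent functions, $g_{YM}^2\propto e^{\lambda(x^+)\pm\delta(x^+)}$. The interface preserves eight of the sixteen Poincaré supercharges, and the null dependence imposes $\Gamma^+\epsilon=0$ [16]. This leaves four, matching the Killing spinors found above.

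After reduction on the circle we expect a $(2+1)$-dimensional theory with $z=2$ and a line interface. Its symmetries include time translation, translation along the interface, the dilatation and $SO(4)$. Galilean boosts shift $x^+$ and are broken by the couplings. The bilinear of (3.12) is proportional to $\partial_-$, so the supercharges square to the Lifshitz Hamiltonian. The solutions of section 4.3 describe the same construction in the $\mathcal N=1$ theories dual to $AdS_5\times Y^5$.

The solutions of section 5 describe M2-branes at the cone over $Y^7$, with exactly marginal couplings that traverse a loop as functions of $x^+$. The reduced theory is $(1+1)$-dimensional and has a point-like interface. As in the relativistic M-theory examples [10], the interface is built from operators of dimensions one and two. Their sources may have tails that decay away from it.

## 7 Discussion

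We have obtained supersymmetric Lifshitz-like Janus solutions in both type IIB supergravity and M-theory. In each case the last Einstein equation has a source that is a sum of squares, and this makes the circle spacelike. Section 3 does not require the two vacua to agree. It therefore also applies, through the dilaton shift, to the numerically constructed interfaces between $\mathcal N=4$ Yang-Mills theory and the Leigh-Strassler fixed point [19].

The M-theory solutions are exact, but we have established them only for sufficiently small interface amplitude, and not in closed form. Their marginal couplings do not jump across the interface. A jump would require internal moduli that depend on $r$, which lies outside the truncation we used.

Our smoothness statements concern the region $0<z<\infty$. We have not addressed the tidal singularity that Lifshitz geometries have at $z\to0$. The black hole solutions asked for in [11] also remain to be constructed. The background with constant $h$ in section 4.2 is a simple starting point for that problem.
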